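\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Optimal Error Bounds for Learning Patterns\\ with Multiscale Scan Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pattern adapted multiscale scan statistic combines scans of $n$ tensors of side $2L$ and maximizes over a dictionary $\F$ of patterns.
The existing bound on its null distribution contains a factor $\log\log L$ and requires a finite dictionary of uniformly smooth patterns.
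We show that in Gaussian white noise the centered statistic has $(1-\delta)$-quantile at most $13\sqrt d\,\min\{\sqrt x+x/\sqrt n,\sqrt{x\log L}\}$, where $x=\log(|\F|/\delta)$ and $d$ is the dimension.
This holds for all $n$, $L$ and $\delta$, needs no smoothness, and is optimal up to the constant.
For an arbitrary dictionary, finite or not, the statistic concentrates about its mean at the same rate with $x=\log(1/\delta)$.
The proof rests on a Poincar\'e inequality for maxima of Gaussian variables with unequal variances.
We also show that the centering, which the earlier bound omits, is necessary, and we find the minimax detection boundary whenever $n=o(L^d)$.
\end{abstract}

\section{Introduction}

An object that is too faint to be seen in one noisy image may be detected when it recurs in many.
If its position and size change from one image to the next, we cannot average the images.
We can instead scan each of them for a candidate pattern, average the scans, and keep the best candidate in a dictionary.
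This is the pattern adapted multiscale scan statistic (PAMSS) of Sharpnack \cite{S18}.
Its usefulness depends on how much a single scan fluctuates under the null hypothesis, because these fluctuations determine the price of each additional candidate.

For one tensor and one pattern, the theory is well developed.
Detection thresholds for geometric objects were found in \cite{ADH}.
D\"umbgen and Spokoiny \cite{DS} introduced scale dependent corrections, which were extended to several dimensions in \cite{DaS,KMW}.
Gumbel limits for suitably calibrated scans were proved in \cite{SAC} for rectangles and in \cite{PWM} for patterns with average H\"older smoothness.
More recent work treats finite sample calibration \cite{WP} and non-Gaussian errors \cite{KM}.
Limit laws and tightness do not control a sum of many scans maximized over a large dictionary.
For that we need an exponential inequality at fixed $L$.

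The closest result is the main theorem of \cite[Theorem 5]{S18}, and we know of no later improvement of it.
For a finite dictionary of uniformly smooth patterns and large $L$, it states that the PAMSS is at most a constant times
\begin{equation}\label{eq:old}
\left(\sqrt x+x/\sqrt n\right)\log\log L,\qquad x=\log(|\F|/\delta),
\end{equation}
with probability $1-\delta$.
Infinite dictionaries are left there as an open problem.
The derivation applies Bernstein's inequality to variables that are not centered, and we will see that \eqref{eq:old} must be read as a bound on the centered statistic.

Our method comes from the theory of superconcentration \cite{Ch}.
There, Talagrand's $L_1$--$L_2$ inequality \cite{T94a,CL} improves the variance bound for a Gaussian maximum whose location is spread out.
Tanguy \cite{Ta} turned this into exponential tail bounds for stationary processes.
A multiscale scan is not stationary: its variances range from $0$ to $2d\log L$, and its coarse windows are correlated with the whole tensor.
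We therefore use a weighted version of the argument, in which each scale gains a factor matched to its own variance.

\subsection{Contributions}

Section \ref{sec:model} describes the model, and Section \ref{sec:poincare} gives the Poincar\'e inequality.
Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}.
For Gaussian noise, it removes from \eqref{eq:old} the factor $\log\log L$, the smoothness assumption and the restriction to large $L$, and it applies to infinite dictionaries.
Theorem \ref{thm:lower} shows that the resulting rate is optimal.
Proposition \ref{prop:mean} shows that the iterated logarithm belongs in the mean, which is $(2d-\frac12)\log\log L+O(1)$ for Lipschitz patterns.
It also gives a corrected bound for subGaussian noise.
In Section \ref{sec:power} we turn to type 2 error and find the minimax detection boundary.

\section{Method and Model}
\label{sec:model}

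\subsection{Continuous scan statistic}

We use the setting of \cite{S18}.
A \emph{pattern} is a function $f$ on $\R^d$ that vanishes outside $\Omega=[-1,1]^d$ and has $\|f\|=1$, where $\|\cdot\|$ is the $L_2$ norm.
For a location and scale $\theta=(t,h)$, write $h_\bullet=\prod_jh_j$ and
\[
f_\theta(\tau)=h_\bullet^{-1/2}f\big((t-\tau)/h\big),\qquad I_\theta=\textstyle\prod_j[t_j-h_j,t_j+h_j],
\]
with division taken coordinatewise.
Thus $f_\theta$ has unit norm and vanishes outside $I_\theta$.
Let $L>1$ and $\Omega_L=[-L,L]^d$, and let $\D$ be the set of $\theta$ with $h\in[1,L)^d$ and $I_\theta\subset\Omega_L$.

Let $W,W^1,\dots,W^n$ be independent standard Gaussian white noises on $\Omega_L$, and write $X(g)=\int g\,{\rm d}X$.
We test
\begin{align*}
H_0&:\ {\rm d}X^i={\rm d}W^i,\quad i=1,\dots,n,\\
H_1&:\ {\rm d}X^i=\mu f_{\theta^i}\,{\rm d}\tau+{\rm d}W^i\quad\text{for some }f\in\F\text{ and }\theta^1,\dots,\theta^n\in\D.
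\end{align*}
The multiscale scan and its null mean are
\[
s(X;f)=\sup_{\theta\in\D}v_h\big(X(f_\theta)-v_h\big),\qquad v_h=\sqrt{2\log(L^d/h_\bullet)},\qquad m(f)=\E s(W;f).
\]
The PAMSS and its centered version are
\[
S_n=\sup_{f\in\F}\frac1{\sqrt n}\sum_{i=1}^ns(X^i;f),\qquad
\bar S_n=\sup_{f\in\F}\frac1{\sqrt n}\sum_{i=1}^n\big(s(X^i;f)-m(f)\big).
\]
Suprema over uncountable sets are essential suprema, so they are increasing limits of finite maxima.
Since $\theta\mapsto f_\theta$ is continuous in $L_2$, we may replace $\D$ by any dense subset.

\subsection{Blocks, cells and smoothness}

For $\ell\in\{0,1,\dots\}^d$, put $w_j=L2^{-\ell_j}$ and $|\ell|=\sum_j\ell_j$.
The \emph{block} $\D(\ell)$ consists of the $\theta\in\D$ with $w_j/2\le h_j<w_j$ for every $j$.
It is empty unless all $2^{\ell_j}<L$, and on it
\begin{equation}\label{eq:block}
2^{|\ell|}<e^{v_h^2/2}\le2^{|\ell|+d}.
\end{equation}
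We compare two parameters through
\[
\Delta(\theta,\theta')=\max_j\max\left\{\frac{|t_j-t_j'|}{h_j},\Big|\log\frac{h_j'}{h_j}\Big|\right\},\qquad
R(\theta,\theta')=\prod_j\max\left\{\frac{h_j}{h_j'},\frac{h_j'}{h_j}\right\}.
\]
For $0<\alpha\le1$, cut the range of each $t_j/w_j$ and each $h_j/w_j$ into intervals of length $\alpha$.
This divides $\D(\ell)$ into at most $C2^{|\ell|}\alpha^{-2d}$ \emph{cells}, and $\Delta\le2\alpha$ within each cell.

The main theorem uses no smoothness.
For the other results, let $0<\gamma\le1$ and
\[
\|g\|_{(\gamma)}=\|g\|+\sup_{a\ne0}|a|^{-\gamma}\|g(\cdot+a)-g\|.
\]
A bound $\|f\|_{(\gamma)}\le B$ is the average H\"older condition of \cite{PWM,S18}.
Lipschitz functions satisfy it with $\gamma=1$.
Bounded functions of bounded variation, which include all patterns in $C^1(\Omega)$, satisfy it with $\gamma=1/2$.
Two patterns $f,f'$ are \emph{inequivalent} if $f_\theta\ne f'_{\theta'}$ for all $\theta,\theta'\in\R^d\times(0,\infty)^d$.
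Unless we say otherwise, the positive constants $C$, $c$ and $L_0$ depend only on $d$ and on the parameters $\gamma$, $B$ in force.

\begin{lemma}\label{lem:dist}
\begin{enumerate}
\item If $g$ vanishes outside $\Omega$, then $\|g_\theta-g_{\theta'}\|\le C\|g\|_{(\gamma)}\Delta(\theta,\theta')^\gamma$.
\item If $f,f'$ are patterns bounded by $B$, then
\[
|\langle f_\theta,f'_{\theta'}\rangle|\le2^dB^2R(\theta,\theta')^{-1/2},\qquad
\|f_\theta-f_{\theta'}\|\ge c\min\{1,\Delta(\theta,\theta')\}.
\]
If they are also inequivalent, then $\inf_{\theta,\theta'}\|f_\theta-f'_{\theta'}\|>0$.
\end{enumerate}
\end{lemma}

Part 1 is essentially from \cite{PWM}. Both parts are proved in Appendix \ref{app:rest}.

\section{A Poincar\'e inequality for standardized suprema}
\label{sec:poincare}

The usual Gaussian Poincar\'e inequality bounds the variance of a maximum by the largest individual variance.
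For the scan this is $2d\log L$.
The next theorem replaces it by a constant when a maximizer of variance $\sigma^2$ involves any given coordinate with probability exponentially small in $\sigma^2$.

\begin{theorem}\label{thm:poincare}
Let $\xi$ be a standard Gaussian vector, and let
\[
Y=\max_\iota\{\sigma_\iota\langle g_\iota,\xi\rangle+c_\iota\}
\]
be a finite maximum with $|g_\iota|\le1$, $\sigma_\iota\ge0$ and $c_\iota\in\R$.
Write $\hat\sigma,\hat g$ for the values at a measurably chosen maximizer.
Suppose that, for some $A\ge0$ and every coordinate $a$,
\begin{equation}\label{eq:deloc}
\E\big[e^{\hat\sigma^2/4}\mathbf 1\{\hat g_a\ne0\}\big]\le e^A.
\end{equation}
Put $K=8(A+2)$.
Then $\Var\phi(Y)\le K\,\E\phi'(Y)^2$ for every $C^1$ function $\phi$ whose derivative grows at most exponentially, and
\begin{equation}\label{eq:mgf}
\E e^{\lambda(Y-\E Y)}\le e^{K\lambda^2}\qquad\text{for }|\lambda|\le K^{-1/2}.
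\end{equation}
\end{theorem}

\noindent{\bf Proof Sketch.}
The variance is an integral of squared gradients along the Ornstein--Uhlenbeck semigroup.
Hypercontractivity replaces the $L_2$ norm at time $t$ by a weaker norm.
By H\"older's inequality and \eqref{eq:deloc}, this gains a factor of about $e^{-t\hat\sigma^2/4}$ \emph{inside} the expectation.
Integrating over $t$ gives a factor $1/\hat\sigma^2$, which cancels the squared length of the gradient whichever index is the maximizer.
The full proof is in Appendix \ref{app:poincare}.

\section{Type 1 error guarantees for learning patterns}
\label{sec:main}

All probabilities in this section are under $H_0$.
We first verify \eqref{eq:deloc} for the scan, using only translation invariance and the independence of disjoint regions.
Let $\D_k$ be the set of $\theta\in\D$ whose coordinates all lie in $L2^{-k}\Z$.
These finite sets increase to a dense subset of $\D$, and we take $k$ large enough that they are nonempty.

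\begin{lemma}\label{lem:deloc}
For any finite dictionary $\F$ and any offsets $b:\F\to\R$, the variable
\[
Y=\max_{f\in\F,\ \theta\in\D_k}\big\{v_h(W(f_\theta)-v_h)+b(f)\big\}
\]
satisfies the conclusions of Theorem \ref{thm:poincare} with $K=40d$.
\end{lemma}

\begin{proof}
Each box $I_\theta$ with $\theta\in\D_k$ is a union of cubes of the grid $L2^{-k}\Z^d$.
Choose a finite orthonormal system $(e_a)$, with each member supported in one cube $Q_a$, whose span contains all the $f_\theta$.
With $\xi_a=W(e_a)$ and $\sigma=v_h$, the variable $Y$ has the form required in Theorem \ref{thm:poincare}.
Moreover, $\hat g_a\ne0$ implies $Q_a\subset I_{\hat\theta}$.

Fix $a$ and a block $\D(\ell)$ that meets $\D_k$.
Then $w_j>L2^{-k}$, so $w_j$ is an integer multiple of $L2^{-k}$.
The boxes of this block have sides shorter than $2w_j$.
Those that contain $Q_a$ therefore lie in one box $J=\prod_jJ_j\subset\Omega_L$, where $J_j$ has endpoints in $w_j\Z$ and length at most $5w_j$.
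Consider the translates of $J_j$ by integer multiples of its length that fit in $[-L,L]$.
They include $J_j$, and there are more than $2^{\ell_j+1}/5-2$ of them.
Hence their number is at least $\max\{1,2^{\ell_j-2}\}$.
Their products are translates $J'$ of $J$ with disjoint interiors.

Let $Y_{J'}$ be the maximum defining $Y$, restricted to those $\theta\in\D(\ell)$ with $I_\theta\subset J'$.
We may assume that this set is nonempty for $J'=J$, since otherwise the probability below is zero.
The translations preserve the grid and the scales, so the $Y_{J'}$ are independent and identically distributed.
They have no atoms, because $v_h>0$.
If $\hat\theta\in\D(\ell)$ and $Q_a\subset I_{\hat\theta}$, then $Y_J=Y$ is the largest of them.
Thus
\[
\P\{\hat\theta\in\D(\ell),\ \hat g_a\ne0\}\le\prod_j\min\{1,2^{2-\ell_j}\}.
\]
Summing over $\ell$ and using \eqref{eq:block},
\[
\E\big[e^{\hat\sigma^2/4}\mathbf 1\{\hat g_a\ne0\}\big]\le\Big(\sum_{r\ge0}2^{(r+1)/2}\min\{1,2^{2-r}\}\Big)^d\le14^d\le e^{3d}.
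\]
We may take $A=3d$, and $8(3d+2)\le40d$.
\end{proof}

The offsets in this lemma let us condition on all tensors but one, even when the dictionary is infinite.
Define
\[
G_n(x)=\min\left\{\sqrt x+\frac x{\sqrt n},\ \sqrt{x\log L}\right\}.
\]

\begin{theorem}\label{thm:main}
Let $L>1$ and $n\ge1$, and let $\F$ be any dictionary such that each $s(W;f)$ is almost surely finite.
Then $m(f)$ is finite and $\Var s(W;f)\le40d$ for every $f\in\F$.
\begin{enumerate}
\item If $\F$ is finite, then for every $\delta\in(0,1)$,
\[
\P\left\{\bar S_n>13\sqrt d\;G_n\Big(\log\frac{|\F|}\delta\Big)\right\}\le\delta.
\]
\item Let $\F$ have any cardinality, and let $S$ be either $S_n$ or $\bar S_n$.
If $S$ is almost surely finite, then it is integrable, and for each choice of sign and every $x>0$,
\[
\P\left\{\pm(S-\E S)>13\sqrt d\;G_n(x)\right\}\le e^{-x}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b:\F\to\R$ be arbitrary and put $T=\sup_f\sum_i(s(X^i;f)+b(f))$.
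Suppose first that $\F$ is finite and that $\D$ is replaced by $\D_k$.
Let $\E_i$ denote integration over $X^i$ alone.
With the other tensors fixed, $T$ is a variable of the kind in Lemma \ref{lem:deloc}, with offsets determined by those tensors.
So, with $K=40d$,
\[
\E_ie^{\lambda(T-\E_iT)}\le e^{K\lambda^2},\qquad|\lambda|\le K^{-1/2}.
\]
The martingale differences of $T$ are $\E[T-\E_iT\mid X^1,\dots,X^i]$.
By Jensen's inequality they satisfy the same bound conditionally on the past.
Hence $\E e^{\lambda(T-\E T)}\le e^{nK\lambda^2}$.
Chernoff's bound with $\lambda=\pm K^{-1/2}\min\{1,\sqrt{x/n}\}$ gives
\[
\P\big\{\pm(T-\E T)>\sqrt K\,(2\sqrt{nx}+x)\big\}\le e^{-x}.
\]
Also, $T$ is a maximum of Gaussian variables of variance at most $\sigma^2=2nd\log L$.
The Gaussian concentration inequality $\P\{\pm(T-\E T)>\sigma\sqrt{2x}\}\le e^{-x}$ \cite{Le} gives the second term in $G_n$.
Since $2\sqrt{40}<13$, the inequality in part 2 holds for $T/\sqrt n$.

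In general, $T$ is an increasing limit of such finite maxima $T_k$.
The inequality just proved keeps $\E T_k$ within a fixed distance of a median of $T_k$.
If $T$ is almost surely finite, the means are therefore bounded, and $\E T_k\uparrow\E T<\infty$.
The tail bounds pass to the limit by Fatou's lemma.
For $n=|\F|=1$, so does the variance bound of Lemma \ref{lem:deloc}.
This proves the assertions about $s(W;f)$.
Taking $b=0$ or $b=-m$ proves part 2.
Part 1 follows by applying part 2 to each single pattern and taking a union bound.
\end{proof}

The means $m(f)$ need not be computed.
We may subtract $s(\tilde W^i;f)$ instead, where the $\tilde W^i$ are independently simulated noises.
Since the deviations are controlled on both sides, part 1 then holds with $26$ in place of $13$ and $2|\F|$ in place of $|\F|$.

For an infinite dictionary, part 2 reduces calibration to finding the single number $\E\bar S_n$.
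An explicit threshold follows from metric entropy.
Define $\|g\|_L=\E\sup_{\theta\in\D}v_h|W(g_\theta)|$.
Let $H(\epsilon)$ be the logarithm of the smallest size of an $\epsilon$-net of $\F$ in this seminorm.

\begin{corollary}\label{cor:infinite}
Under the assumptions of Theorem \ref{thm:main}, if $L\ge3$, then with probability at least $1-\delta$,
\[
\bar S_n\le C\,G_n\Big(H(1)+\log\frac2\delta\Big)+C\int_0^1\sqrt{H(\epsilon)}\,{\rm d}\epsilon,
\]
where $C$ depends only on $d$.
Moreover, $\|g\|_L\le C_{d,\gamma}\|g\|_{(\gamma)}\log L$ for every $g$ vanishing outside $\Omega$.
\end{corollary}

The proof is in Appendix \ref{app:rest}.
For example, suppose that $\F$ has $\epsilon$-nets of size $(C/\epsilon)^p$ in $\|\cdot\|_{(\gamma)}$.
For large $L$, the threshold is then $C\,G_n(p\log\log L+\log(2/\delta))$.
If $\F$ is bounded in the Sobolev space $H^r(\R^d)$ with $r>d/2$, choose $\gamma<\min\{1,r-d/2\}$.
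The entropy of $\F$ in $H^\gamma$ is $O(\epsilon^{-d/(r-\gamma)})$ \cite{ET}, so the threshold is $C\,G_n((\log L)^{d/(r-\gamma)}+\log(2/\delta))$.

We next locate the center of the scan.
Logarithmic corrections of this kind also appear in the limit theorems of \cite{SAC,PWM}.

\begin{proposition}\label{prop:mean}
Let $L\ge L_0$.
\begin{enumerate}
\item If $\|f\|_{(\gamma)}\le B$, then $m(f)\le(d+d/\gamma-\frac12)\log\log L+C$.
\item If $\|f\|_\infty\le B$, then $m(f)\ge(2d-\frac12)\log\log L-C$.
\item Let $\F$ be finite, with $\|f\|_{(\gamma)}\le B$ for all $f\in\F$.
Replace the Gaussian assumption by the following: the noises are independent, and for all $u>u_0$,
\[
\P\{W^i(f_\theta)>u\}\le e^{-u^2/2},\qquad
\P\{|W^i(f_\theta)-W^i(f_{\theta'})|>u\|f_\theta-f_{\theta'}\|\}\le2e^{-u^2/2}.
\]
Then, with constants that also depend on $u_0$, with probability at least $1-\delta$,
\[
S_n\le\sqrt n\,\big((d+2d/\gamma)\log\log L+C\big)+\frac4{\sqrt n}\log\frac{|\F|}\delta.
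\]
\end{enumerate}
\end{proposition}

By part 2, $m(f)>0$ for every bounded pattern when $L$ is large.
Then $S_n\to\infty$ as $n\to\infty$, whereas \eqref{eq:old} stays bounded.
So \cite[Theorem 5]{S18} is false without centering.
Part 3 replaces it for subGaussian noise.
The two tail conditions alone cannot yield Theorem \ref{thm:main}.
Indeed, they hold for white noise multiplied by an independent fair $0$--$1$ variable, and the scan of a Lipschitz pattern in that noise fluctuates by order $\log\log L$.

Finally, the rate in Theorem \ref{thm:main} is attained by every dictionary of inequivalent smooth patterns.

\begin{theorem}\label{thm:lower}
There are $c,x_0>0$, depending only on $d$ and $B$, with the following property.
Let $\F$ be a finite set of pairwise inequivalent patterns with $\|f\|_\infty\le B$ and $\|f\|_{(1)}\le B$.
Let $n\ge1$ and $\delta\le1/100$, and suppose that $x=\log(|\F|/\delta)\ge x_0$.
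Then
\[
\P\{\bar S_n>c\,G_n(x)\}>\delta
\]
for all sufficiently large $L$.
If $|\F|=1$, this holds for all $L\ge L_0(d,B)$, uniformly in $n$ and $\delta$.
\end{theorem}

There are such dictionaries of every size with $B$ fixed, for example the normalized functions $\prod_j(1-\tau_j^2)_+^p$ with $2\le p\le3$.
Both results are proved in Appendix \ref{app:rest}.

\section{$\epsilon$-net approximation and type 2 error}
\label{sec:power}

As in \cite{S18}, we can bound the type 2 error of the PAMSS by evaluating each scan at the true parameter.
The test that rejects when $\bar S_n>y$ has type 2 error at most
\[
\Phi\left(\frac{\sqrt n\,y+n\,m(f)+\sum_iv_{h^i}^2-\mu\sum_iv_{h^i}}{(\sum_iv_{h^i}^2)^{1/2}}\right),
\]
where $\Phi$ is the standard normal distribution function.
At the finest scale, this bound requires $\mu$ to be about $\sqrt{2\log N}$, with $N=L^d$, however large $n$ is.
We now determine how small $\mu$ can be for the best test.
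The following net will suffice.

\begin{lemma}\label{lem:net}
Suppose that $\|f\|_{(\gamma)}\le B$ for all $f\in\F$, and let $\epsilon>0$ and $L\ge3$.
There are orthonormal families $\G_1,\dots,\G_p$ in $L_2(\Omega_L)$ with
\[
p\le C_\epsilon(\log L)^d,\qquad\sum_{r=1}^p|\G_r|^{1/2}\le C_\epsilon\sqrt N,
\]
such that every $f_\theta$ with $f\in\F$ and $\theta\in\D$ has inner product at least $1-\epsilon$ with a member of some $\G_r$.
\end{lemma}

\begin{proof}
By the Kolmogorov--Riesz theorem, $\F$ has a $\sqrt{\epsilon/2}$-net in $L_2$ of size at most $C_\epsilon$.
By Lemma \ref{lem:dist}, we can choose $\alpha$ so that $f_\theta$ moves by at most $\sqrt{\epsilon/2}$ within each cell.
Take the functions $f_\theta$ with $f$ in the net and one $\theta$ from each cell.
They have the required approximation property.
Group them by pattern, by block, by the scale index of the cell, and by its location index modulo $\lceil2/\alpha\rceil+1$ in each coordinate.
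The functions in one group have disjoint supports.
Block $\ell$ contributes at most $C_\epsilon$ groups, each of size at most $C_\epsilon2^{|\ell|}$.
Summing over the $\ell$ with all $2^{\ell_j}<L$ gives both bounds.
\end{proof}

Let $\mathcal R(\mu)$ be the infimum, over all tests, of the type 1 error plus the worst type 2 error over alternatives of amplitude at least $\mu$.
Define
\[
\mu_*=\begin{cases}\sqrt{2\log(nN)}-\sqrt{2\log n},&n\le N^{1/3},\\[2pt]\sqrt{\log(N/n)},&N^{1/3}<n<N.\end{cases}
\]
This is the boundary of Ingster \cite{In} and Donoho and Jin \cite{DJ} for $n$ nonzero means among $nN$, and our proof adapts their arguments.
Related boundaries for aligned signals and for block signals appear in \cite{CW,KW}.
Here the signals are not aligned, their scales vary, and their shape is unknown.

\begin{theorem}\label{thm:minimax}
Let $\F$ be any nonempty dictionary, possibly infinite, with $\|f\|_{(\gamma)}\le B$ for all $f\in\F$.
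Let $L\to\infty$ with $d,\gamma,B$ fixed.
\begin{enumerate}
\item If $n=o(N)$, then for every $\eta\in(0,1)$, $\mathcal R((1+\eta)\mu_*)\to0$ and $\mathcal R((1-\eta)\mu_*)\to1$.
\item Suppose that $n/N$ and $\inf_{f\in\F}\int f$ are bounded below by positive constants.
Then $\mathcal R(\mu)\to0$ if $\mu^2n/N\to\infty$, and $\mathcal R(\mu)\to1$ if $\mu^2n/N\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\bar\Phi=1-\Phi$.
In part 1, we may pass to a subsequence along which $\log n/\log N\to a\in[0,1]$.
Since $\mathcal R$ is monotone, we may also take $\eta$ small.
The two formulas for $\mu_*$ agree to first order when $a=1/3$.

\emph{Upper bound.}
Put $\mu'=(1+\eta/2)\mu_*$ and apply Lemma \ref{lem:net} with $\epsilon$ small.
Let $\G$ be the disjoint union of the families, so that $|\G|\le C_\epsilon N$.
Under the alternative, each $i$ has some $g\in\G$ with $\E X^i(g)\ge\mu'$.

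If $a\le1/3$, reject when $\max_{i,g}X^i(g)>u=\sqrt{2\log(nN)}$.
The type 1 error is at most $C_\epsilon nN\bar\Phi(u)\to0$.
The type 2 error is at most $\Phi(u-\mu')^n$, which tends to zero because $u-\mu'-\sqrt{2\log n}\to-\infty$.

If $a>1/3$, let $U$ count the pairs $(i,g)$ with $|X^i(g)|>2\mu'$, and put $q=2\bar\Phi(2\mu')$.
Shifting a centered normal variable can only increase its two-sided tail.
So the alternative increases the mean of every term of $U$, and the total increase $D$ satisfies
\[
D\ge D_0:=n(\bar\Phi(\mu')-q)\ge c\,ne^{-\mu'^2/2}/\mu'.
\]
The terms belonging to one family $\G_r$ are independent, so their sum has variance at most its mean.
By the triangle and Cauchy--Schwarz inequalities, $U$ has standard deviation at most $C_\epsilon\sqrt{nNq}+\sqrt{pD}$.
Under $H_0$ the second term is absent.
Now
\[
\frac{D_0}{\sqrt{nNq}}\ge\frac c{\mu'}\,e^{(\mu'^2-\mu_*^2)/2}\to\infty,\qquad
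D_0\ge N^{a-(1+\eta/2)^2(1-a)/2-o(1)}.
\]
The last exponent is positive for small $\eta$, so $D_0/p\to\infty$.
Reject when $U$ exceeds its null mean by $D_0/2$.
Both errors vanish by Chebyshev's inequality.

\emph{Lower bound.}
Fix $f\in\F$.
In each tensor, independently, place the pattern at scale $(1,\dots,1)$ in one of $N'=\lfloor L\rfloor^d$ disjoint boxes, chosen uniformly.
The likelihood ratio is
\[
\mathcal L=\prod_{i=1}^n\frac1{N'}\sum_{k=1}^{N'}e^{\mu z_{ik}-\mu^2/2},
\]
where the $z_{ik}$ are independent standard normal variables under $H_0$.
It suffices to show that $\mathcal L\to1$ in $L_1$.
Let $\mathcal L_u\le\mathcal L$ be obtained by deleting the summands with $z_{ik}>u$.
Then
\begin{equation}\label{eq:trunc}
\E\mathcal L_u=\Phi(u-\mu)^n,\qquad
\E\mathcal L_u^2\le\Big(1+\frac{e^{\mu^2}\Phi(u-2\mu)}{N'}\Big)^n.
\end{equation}
Since $\E\mathcal L=1$, it is enough that both right sides tend to one.
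Let $\mu=(1-\eta)\mu_*$.
If $a\ge1/3$, then $ne^{\mu^2}/N\to0$, and we take $u=\infty$.
If $a<1/3$, take $u=\sqrt{2\log(nN)}-\eta\mu_*/2$.
Then $u-\mu=\sqrt{2\log n}+\eta\mu_*/2$, so $n\bar\Phi(u-\mu)\to0$.
For small $\eta$ we also have $u\le2\mu$, and therefore
\[
\frac nNe^{\mu^2}\Phi(u-2\mu)\le\frac nNe^{u^2/2-(u-\mu)^2}\le e^{-\eta^2\mu_*^2/4}\to0.
\]

For part 2, the statistic $\sum_iX^i(\mathbf 1_{\Omega_L})$ has variance $2^dnN$.
Its mean is zero under $H_0$ and at least $n\mu\inf_f\int f$ under $H_1$.
This gives the upper bound.
The lower bound follows from $\E\mathcal L^2=(1+(e^{\mu^2}-1)/N')^n$.
\end{proof}

The lower bound uses one known pattern at one known scale.
To first order, then, nothing is lost by not knowing the pattern within an entire smoothness class.
The condition $\log|\F|=o(n)$ used in \cite{S18} is not needed for detection.

\section{Conclusions}

In Gaussian white noise, the variance of the multiscale scan is bounded in terms of the dimension alone, whatever the pattern and the size of the tensor.
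This gives the optimal type 1 error bound for the centered PAMSS and extends it to infinite dictionaries.
Some questions remain.
We have not shown that the entropy bound of Corollary \ref{cor:infinite} is sharp.
Theorem \ref{thm:minimax} is a worst case statement over scales, and its tests are not the PAMSS.
It also leaves open the case of patterns with zero integral when $n$ is at least of order $L^d$.

\appendix

\section{Proof of Theorem \ref{thm:poincare}}
\label{app:poincare}

Let $(P_t)$ be the Ornstein--Uhlenbeck semigroup.
In this appendix, norms are taken with respect to the Gaussian measure.
We use the variance identity and Nelson's hypercontractive inequality (see \cite{Ch,CL}):
\[
\Var F=\int_0^\infty2e^{-2t}\sum_a\|P_t\partial_aF\|_2^2\,{\rm d}t,\qquad
\|P_tu\|_2\le\|u\|_q\quad\text{for }q=1+e^{-2t}.
\]
Take $F=\phi(Y)$.
Almost everywhere, $\partial_aF=\phi'(Y)\hat\sigma\hat g_a$.
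Define the weight
\[
\omega=\max\{1,e^{\hat\sigma^2/4-A}\}.
\]
By \eqref{eq:deloc}, $\E[\omega\mathbf 1\{\hat g_a\ne0\}]\le2$.
Put $r=\tanh t$, so that $1/q=1/2+r/2$.
H\"older's inequality gives
\[
\|\partial_aF\|_q^2\le\E\big[(\partial_aF)^2\omega^{-r}\big]\,\big(\E[\omega\mathbf 1\{\hat g_a\ne0\}]\big)^r\le2\,\E\big[(\partial_aF)^2\omega^{-r}\big].
\]
Summing over $a$ and using $|\hat g|\le1$,
\[
\Var F\le2\,\E\left[\phi'(Y)^2\,\hat\sigma^2\int_0^\infty2e^{-2t}\omega^{-\tanh t}\,{\rm d}t\right].
\]
With $y=1-e^{-2t}$, we have $\tanh t\ge y/2$.
The integral is thus at most
\[
\int_0^1\omega^{-y/2}\,{\rm d}y\le\min\{1,2/\log\omega\}.
\]
Since $\hat\sigma^2\le4(A+\log\omega)$, the product of $\hat\sigma^2$ and the integral is at most $4(A+2)$.
This proves the Poincar\'e inequality.

Exponential moments follow by a standard iteration \cite[Section 3.1]{Le}.
Let $M(\lambda)=\E e^{\lambda(Y-\E Y)}$ and take $\phi(y)=e^{\lambda(y-\E Y)/2}$.
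For $K\lambda^2\le1$, we obtain
\[
M(\lambda)\le(1-K\lambda^2/4)^{-1}M(\lambda/2)^2.
\]
Iterate this bound, noting that $M(\lambda/2^k)^{2^k}\to1$ and that $-\log(1-y)\le4y/3$ on $[0,1/4]$.
The result is
\[
\log M(\lambda)\le\frac43\sum_{k\ge0}2^k\frac{K\lambda^2}{4^{k+1}}\le K\lambda^2.\tag*{\qed}
\]

\section{Remaining proofs}
\label{app:rest}

We write $\Lambda=\log L$ throughout.
We use Dudley's inequality in the following form \cite[Theorem 8.1.6]{Ve}.
Suppose that a process has subGaussian increments for a metric with diameter $D$ and covering numbers $\mathcal N(\epsilon)$.
Then its oscillation is at most $C\int_0^D\sqrt{\log\mathcal N(\epsilon)}\,{\rm d}\epsilon+CDu$ with probability at least $1-2e^{-u^2}$.

\begin{proof}[Proof of Lemma \ref{lem:dist}]
By a change of variables, we may take $\theta=(0,(1,\dots,1))$.
Write $\theta'=(t,h)$.

For part 1, we may assume that $0<\Delta\le1$ and $\|g\|_{(\gamma)}=1$.
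Let $\tilde g$ be the convolution of $g$ with a smooth probability kernel of radius $\Delta$.
Then $\|g-\tilde g\|\le\Delta^\gamma$.
Since the gradient of the kernel integrates to zero, we also have $\|\nabla\tilde g\|\le C\Delta^{\gamma-1}$.
The function $\tilde g$ is supported in $[-2,2]^d$.
Differentiating along the segment from $\theta$ to $\theta'$ in the coordinates $(t,\log h)$ gives
\[
\|\tilde g_\theta-\tilde g_{\theta'}\|\le C\Delta(\|\tilde g\|+\|\nabla\tilde g\|)\le C\Delta^\gamma.
\]
The triangle inequality proves part 1.

For part 2, the two boxes overlap in a volume of at most $2^d\prod_j\min\{1,h_j\}$.
This gives the bound on the inner product.
Hence $\|f_\theta-f'_{\theta'}\|\ge1$ unless $\theta'$ lies in a compact set determined by $d$ and $B$.
The assertion about inequivalent patterns now follows from continuity.

For $\theta'$ in this compact set, put $\nu=\|f_\theta-f_{\theta'}\|$.
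The probability densities $f_\theta^2$ and $f_{\theta'}^2$ are supported in a fixed cube and are within $2\nu$ of each other in $L_1$.
So their coordinate means and variances differ by at most $C\nu$.
Suppose that coordinate $j$ has mean $a_j$ and variance $\sigma_j^2$ under $f_\theta^2$.
Under $f_{\theta'}^2$, it then has mean $t_j+h_ja_j$ and variance $h_j^2\sigma_j^2$.
The marginal densities of $f_\theta^2$ are bounded by $2^{d-1}B^2$, so $\sigma_j\ge c$.
It follows that $|h_j^2-1|\le C\nu$, and then that $|t_j|\le C\nu$.
Thus $\Delta\le C\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Let $\zeta(f)=n^{-1/2}\sum_i(s(X^i;f)-m(f))$.
We have
\[
|s(W;f)-s(W;f')|\le\sup_\theta v_h|W((f-f')_\theta)|.
\]
The right side has mean $\|f-f'\|_L$, and each Gaussian variable in it has standard deviation at most $\sqrt{\pi/2}\,\|f-f'\|_L$.
By Gaussian concentration, its subGaussian norm is at most $C\|f-f'\|_L$.
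The same bound then holds for the normalized sum $\zeta(f)-\zeta(f')$ of independent centered terms.

Let $\pi_kf$ be a point nearest to $f$ in a minimal $2^{-k}$-net.
For $k\ge1$, there are at most $e^{2H(2^{-k})}$ pairs $(\pi_{k-1}f,\pi_kf)$, each at distance at most $3\cdot2^{-k}$.
By a union bound, with probability at least $1-\delta/2$,
\[
\sup_f\{\zeta(f)-\zeta(\pi_0f)\}\le C\sum_{k\ge1}2^{-k}\sqrt{H(2^{-k})+k+\log(2/\delta)}.
\]
This is at most $C\int_0^1\sqrt{H(\epsilon)}\,{\rm d}\epsilon+C\sqrt{\log(2/\delta)}$.
Apply Theorem \ref{thm:main} to the $1$-net at level $\delta/2$, and note that $\sqrt x\le G_n(x)$ when $L\ge3$.
This proves the first claim.

If $\|g\|_{(\gamma)}=1$, the cells and Lemma \ref{lem:dist} cover $\{g_\theta:\theta\in\D\}$ by $CL^d\epsilon^{-2d/\gamma}$ balls of radius $\epsilon\le1$.
Dudley's inequality gives $\E\sup_\theta|W(g_\theta)|\le C\sqrt\Lambda$.
Since $v_h\le\sqrt{2d\Lambda}$, the second claim follows.
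\end{proof}

The lower bounds rely on a second moment computation for a count of exceedances.

\begin{lemma}\label{lem:count}
Let $\kappa=2d-\frac12$, $L\ge L_0$ and $0\le z\le\Lambda$.
For every pattern $f$ bounded by $B$, there is a function $V_f\ge0$ of the noise $W$ such that
\[
\E V_f=1,\qquad\E V_f^2\le C_1e^{2z},\qquad\{V_f>0\}\subset\{s(W;f)>\kappa\log\Lambda+z\},
\]
where $C_1=C_1(d,B)$.
For fixed $z$ and fixed inequivalent patterns $f,f'$, we also have $\E V_fV_{f'}\le1+o(1)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $\alpha=\Lambda^{-1/2}$ and $y=\kappa\log\Lambda+z$.
Let $\Theta\subset\D$ consist of the $\theta$ with
\[
\log h_j\in\alpha\Z\cap[0,\Lambda/2],\qquad t_j\in\alpha h_j\Z\cap[-L/2,L/2].
\]
Set $u_\theta=v_h+y/v_h$ and $p_\theta=\bar\Phi(u_\theta)$.
Let $U_f$ count the $\theta\in\Theta$ with $W(f_\theta)>u_\theta$, and define $V_f=U_f/\E U_f$.
The stated inclusion is immediate.

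On $\Theta$ we have $d\Lambda\le v_h^2\le2d\Lambda$.
Consequently $\sqrt\Lambda\le u_\theta\le C\sqrt\Lambda$ and $y^2/(2v_h^2)\le1+z$.
There are at least $c(\Lambda/\alpha)^d$ scales, each with at least $c\alpha^{-d}e^{v_h^2/2}$ locations.
Thus
\[
P:=\E U_f=\sum_\theta p_\theta\ge c\,\Lambda^{2d}\Lambda^{-1/2}e^{-y-z}=c\,e^{-2z},
\]
and $P$ does not depend on $f$.

Consider $Z=W(f_\theta)$ and $Z'=W(f'_{\theta'})$, allowing $f'=f$, and abbreviate their thresholds to $u,u'$.
Call $\theta,\theta'$ \emph{near} if their boxes intersect and $R(\theta,\theta')<\Lambda^4$.
This relation is symmetric, and each $\theta$ is near at most $\Lambda^C$ points of $\Theta$.

For a pair that is not near, Lemma \ref{lem:dist} bounds the correlation by $C\Lambda^{-2}$.
The derivative of $\P\{Z>u,Z'>u'\}$ with respect to the correlation $r$ is the bivariate normal density at $(u,u')$.
For $0\le r\le1/2$, this density is at most $2e^{ruu'}\Phi'(u)\Phi'(u')$.
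Using $\Phi'(u)\le2u\bar\Phi(u)$ for $u\ge1$, we obtain
\[
\P\{Z>u,Z'>u'\}\le(1+C/\Lambda)\,p_\theta p_{\theta'}.
\]

For a near pair, put $\nu=\|f_\theta-f'_{\theta'}\|$ and $\bar u=(u+u')/2$.
Then $\Var(Z+Z')=4-\nu^2$.
Since $\bar\Phi(a+b)\le\bar\Phi(a)e^{-ab}$ for $a,b\ge0$,
\[
\P\{Z>u,Z'>u'\}\le\bar\Phi\big(\bar u(1+\nu^2/8)\big)\le(p_\theta+p_{\theta'})\,e^{-\Lambda\nu^2/8}.
\]

Suppose that $f'=f$, so that $\nu\ge c\min\{1,\Delta\}$.
For fixed $\theta$, at most $C(k+1)^{2d}$ points of $\Theta$ satisfy $\Delta\le\min\{1,(k+1)\alpha\}$.
The sum of $e^{-\Lambda\nu^2/8}$ over the $\theta'$ near $\theta$ is therefore at most
\[
C\sum_{k\ge0}(k+1)^{2d}e^{-ck^2}+\Lambda^Ce^{-c\Lambda}\le C.
\]
Hence $\E U_f^2\le2P^2+CP$, which gives the bound on $\E V_f^2$.

If $f,f'$ are inequivalent, then $\nu\ge\nu_0$ for some $\nu_0(f,f')>0$.
In this case
\[
\E U_fU_{f'}\le(1+C/\Lambda)P^2+2\Lambda^Ce^{-\Lambda\nu_0^2/8}P,
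\]
which proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Put $\rho=2d/\gamma$.
By Lemma \ref{lem:dist}, the set $\{f_\theta:\theta\in\D(\ell)\}$ is covered by $C2^{|\ell|}\epsilon^{-\rho}$ balls of radius $\epsilon\le1$.
We use the following bound from \cite{T94b} (see also \cite[Theorem 4.1.2]{AT}).
A centered Gaussian process with unit variances and covering numbers at most $(A/\epsilon)^\rho$ for $\epsilon\le1$, where $A>1$, satisfies
\[
\P\{\sup Z>u\}\le(CAu/\sqrt\rho)^\rho\,\bar\Phi(u)\qquad\text{for }u\ge1+\sqrt\rho.
\]
In our case this gives, for $u\ge C$,
\begin{equation}\label{eq:blocktail}
\P\Big\{\sup_{\theta\in\D(\ell)}W(f_\theta)>u\Big\}\le C2^{|\ell|}u^{\beta}e^{-u^2/2},\qquad\beta=\rho-1.
\end{equation}
If $v_h(W(f_\theta)-v_h)>y>0$ for some $\theta\in\D(\ell)$, then \eqref{eq:block} gives $W(f_\theta)>(2|\ell|\log2+2y)^{1/2}$.
There are at most $C\Lambda^d$ blocks, so for $y\ge C$,
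\[
\P\{s(W;f)>y\}\le C\Lambda^d(\Lambda+y)^{\beta/2}e^{-y}.
\]
It follows that
\begin{equation}\label{eq:tail}
\P\{s(W;f)>(d+\beta/2)\log\Lambda+z\}\le Ce^{-z/2},\qquad z\ge0.
\end{equation}
Integrating proves part 1.

For part 2, we may assume that the scan is almost surely finite, since otherwise $m(f)=\infty$.
Lemma \ref{lem:count} with $z=0$ and the Cauchy--Schwarz inequality give $\P\{s(W;f)>\kappa\log\Lambda\}\ge1/C_1$.
Since $\Var s(W;f)\le40d$, Chebyshev's inequality gives $m(f)\ge\kappa\log\Lambda-\sqrt{40dC_1}$.

For part 3, use cells with $\alpha^\gamma=u^{-2}$.
There are at most $C2^{|\ell|}u^{2\rho}$ of them in $\D(\ell)$.
Each has $L_2$ diameter at most $Cu^{-2}$ and covering numbers at most $C(u^2\epsilon)^{-\rho}$ for $\epsilon\le u^{-2}$.
By Dudley's inequality, the oscillation on a cell exceeds $C/u$ with probability at most $2e^{-u^2}$.
For large $u$, the value at a fixed point of the cell exceeds $u-C/u$ with probability at most $e^Ce^{-u^2/2}$.
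So \eqref{eq:blocktail} and \eqref{eq:tail} hold with $\beta=2\rho$.
In particular,
\[
\E\exp\big\{\tfrac14\big(s(W^i;f)-(d+\rho)\log\Lambda\big)\big\}\le C.
\]
Chernoff's bound for the sum over $i$ and a union bound over $\F$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Proposition \ref{prop:mean}, there is a $C_0=C_0(d,B)\ge0$ such that $m(f)\le\kappa\log\Lambda+C_0$ for all $f\in\F$.
Put $z_0=C_0+1$ and
\[
C_2=\max\{16z_0,4\log C_1\},\qquad c_1=\min\{1/C_2,\ e^{-2z_0}/(2C_1)\}.
\]

Suppose first that $x\le n\Lambda$.
Let $Q_f$ be the law under which the tensors are independent, each with density $1+\epsilon(V_f-1)$ relative to white noise.
Here $V_f$ is given by Lemma \ref{lem:count}, and $z$ and $\epsilon\in(0,1]$ are chosen below.
Under $Q_f$, the variable $s(X^i;f)-m(f)$ is a mixture.
With probability $1-\epsilon$ it has its null law, and with probability $\epsilon$ it exceeds $z-C_0$.
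We choose the parameters so that
\begin{equation}\label{eq:two}
Q_f\{\bar S_n>c\,G_n(x)\}\ge\tfrac12,\qquad\E\Big(\frac{{\rm d}Q_f}{{\rm d}\P}\Big)^2=(1+\epsilon^2\Var V_f)^n\le e^{x/2}.
\end{equation}

If $x\le C_2n$, take $z=z_0$ and $\epsilon^2=c_1x/n$.
The second condition holds by the choice of $c_1$.
Each summand stochastically dominates a variable with mean $\epsilon$ and variance at most $40d+1$.
By Chebyshev's inequality, $\bar S_n>\sqrt{c_1x}/2$ with $Q_f$-probability at least $1/2$ once $x_0$ is large.
In this range $G_n(x)\le C\sqrt x$, so the first condition holds.

If $C_2n<x\le n\Lambda$, take $z=x/(8n)$ and $\epsilon=1$.
Then $(\E V_f^2)^n\le e^{4zn}=e^{x/2}$.
Under $Q_f$ we have $\bar S_n>\sqrt n(z-C_0)\ge x/(16\sqrt n)$ almost surely.
Since $G_n(x)\le2x/\sqrt n$ in this range, \eqref{eq:two} again holds.

Now let $\mathcal L=|\F|^{-1}\sum_f{\rm d}Q_f/{\rm d}\P$.
For $f\ne f'$, the cross moment of the two densities is $(1+\epsilon^2(\E V_fV_{f'}-1))^n$.
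By Lemma \ref{lem:count}, this is at most $2$ when $L$ is large in terms of $\F$, $n$ and $\delta$.
There are no cross moments if $|\F|=1$.
Therefore
\[
\E\mathcal L^2\le e^{x/2}/|\F|+2\le\delta^{-1/2}+2.
\]
By \eqref{eq:two} and the Cauchy--Schwarz inequality,
\[
\P\{\bar S_n>c\,G_n(x)\}\ge\frac1{4(\delta^{-1/2}+2)}>\delta,
\]
where the last step uses $\delta\le1/100$.

It remains to treat $|\F|=1$ and $x>n\Lambda$, for which $G_n(x)\le\sqrt{x\Lambda}$.
Evaluating every scan at a single parameter with $h=(1,\dots,1)$ gives
\[
\bar S_n\ge\sqrt{2d\Lambda}\,Z-3d\sqrt n\,\Lambda
\]
for a standard normal $Z$, provided $L\ge L_0$.
For $x\ge x_0$ we have $\P\{Z>\sqrt x\}>e^{-x}$.
This proves the claim when $x\ge C_3n\Lambda$, with $C_3=C_3(d)$ large.
For $n\Lambda<x<C_3n\Lambda$, apply the case already proved at level $\delta'=e^{-n\Lambda}>\delta$, and use $G_n(x)\le\sqrt{C_3}\,G_n(n\Lambda)$.
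\end{proof}

\end{document}
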